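# History-determinism of mean-payoff automata is decidable in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that history-determinism of nondeterministic mean-payoff (limit-average) automata is decidable in polynomial time. Every history-deterministic mean-payoff automaton has an equivalent deterministic automaton with no more states, also computable in polynomial time. Hence best-value synthesis for mean-payoff specifications is in P. We also prove the 2-token theorem for mean-payoff automata, and show that threshold history-determinism and good-for-gameness are decidable. The main idea is to study the automaton on a random input word.

## 1. Introduction

An *automaton* $A$ has a finite alphabet, a set $Q$ of $n$ states, an initial state $\iota$, and finitely many transitions $p\xrightarrow{a:x}p'$ with letter $a$ and weight $x$. Every state has a transition on every letter. In algorithmic statements weights are rationals in binary; elsewhere they may be real.

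In a *mean-payoff automaton*, the value $\mathrm{Val}$ of a run is the liminf of its average weights (LimInfAvg) or their limsup (LimSupAvg). All our results hold for both choices. Let $f_q(w)$ be the supremum of the values of the runs from $q$ on $w$, and let $f=f_\iota$. For a deterministic automaton $D$ we write $D_d(w)$ for the value from state $d$.

A *resolver* $\sigma$ builds a run $\sigma(w)$, choosing the $i$-th transition as a function of the first $i$ letters. Following Boker and Lehtinen [4], $A$ is:

- *history-deterministic* (HD) if some resolver has $\mathrm{Val}(\sigma(w))=f(w)$ for all $w$;
- *$t$-HD* if some resolver has $\mathrm{Val}(\sigma(w))\ge t$ whenever $f(w)\ge t$;
- *good for games* (GFG) if every determined letter-labelled game $G$ with payoff $f$ has the same value as the product $G\times A$. The arena of $G$ may be infinite. In the product, the maximiser Eve also builds a run of $A$, and the payoff is the value of that run.

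In each round of the *$k$-token game* [3, 5], Adam picks a letter, Eve moves her token along a transition on that letter, and then Adam moves each of his $k$ tokens. Eve wins if her run has at least the value of each of his runs. In the $t$-threshold version, she must reach value at least $t$ if one of his runs does.

### Previous results

Boker and Lehtinen [4] showed that deciding history-determinism is equivalent to best-value synthesis. They asked for decision procedures for quantitative automata, and about the expressiveness and succinctness of HD automata. For mean payoff, they showed that an HD automaton need not contain an equivalent deterministic one. They left open whether GFG is equivalent to being $t$-HD for all $t$.

History-determinism is in P for sum automata on finite words [2, 4], and the existence of a bounded-regret resolver for them is in EXPTIME [9]. History-determinism is decidable for Inf, Sup, LimInf and LimSup automata [5], and is in NP ∩ coNP for discounted sum [5, 10]. Lehtinen and Prakash [15] proved that the 2-token game characterises it for parity automata.

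For mean payoff, Hunter, Pérez and Raskin [12] proved it undecidable whether a resolver can stay within a given regret of the optimum. They recovered decidability by fixing the resolver's memory in advance. To my knowledge, none of the three properties above was known to be decidable for mean-payoff automata. Nor was it known whether HD mean-payoff automata can be determinised or have finite-memory resolvers.

### New results

**Theorem A.** It is decidable in polynomial time whether a mean-payoff automaton with $n$ states is HD. If it is, one can compute in polynomial time an equivalent deterministic automaton $D$ with at most $n$ states, and an optimal resolver whose choice depends only on the letter, its current state and the current state of $D$.

In contrast, HD coBüchi and Büchi automata can be smaller than all equivalent deterministic ones [14, 6].

**Theorem B.** A mean-payoff automaton is HD if and only if Eve wins its 2-token game. It is $t$-HD if and only if she wins the $t$-threshold 2-token game. Neither property depends on the choice between liminf and limsup. A $t$-HD automaton has a finite-memory resolver, and $\{w:f(w)\ge t\}$ is the threshold language of a deterministic mean-payoff automaton with at most $2^n$ states.

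**Theorem C.** A mean-payoff automaton is GFG if and only if it is $t$-HD for all real $t$. Deciding $t$-HD for a given rational $t$ is in NP, and deciding GFG is in $\Pi_2^p$. Solving mean-payoff games reduces in polynomial time to both problems.

**Theorem D.** History-determinism of discounted-sum automata, on finite or infinite words, is in P.

Take a deterministic specification over input–output pairs and erase the outputs. The resolvers of the resulting automaton are the controllers for the specification [4, Section 5]. Theorem A therefore gives the following.

**Corollary.** For a deterministic mean-payoff specification with $n$ states, one can decide in polynomial time whether some controller achieves the best possible value on every input sequence. If so, one can construct such a controller, with at most $n^2$ states, in polynomial time.

### Method and credit

Section 3 extracts a well-behaved subautomaton from the 2-token game, following [3, 15]. The central step is Lemma 4: on each strongly connected piece, a pruning that is optimal for *random* input has a part that is optimal, up to a constant, for *every* input. Its proof uses the lookahead elimination of [1]. Section 6 then finds the deterministic pieces by solving Markov decision processes (MDPs), without solving any mean-payoff game.

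The slopes in Lemma 1 are a form of hyperplane separation [7]. Case 4 of Proposition 5 adapts the coBüchi arguments of [14, 15]. The Joker game in Section 7 comes from [14]. The equivalence in Theorem C can also be approached through the Borel measurability results of [11], which we do not use.

## 2. Tools

SCC means strongly connected component, and a bottom SCC is one that no edge leaves. A cycle is a closed walk. Every finite path decomposes into simple cycles and a simple path. We often use that $\mathrm{Val}$ ignores finite prefixes. We rely on these standard results.

- **Convex objectives [13].** A set of infinite sequences is *convex* if it contains $u_1u_2u_3\cdots$ whenever it contains $u_1u_3\cdots$ and $u_2u_4\cdots$. On a finite arena, Eve has a single positional strategy that avoids a given prefix-independent convex set from every position where she can avoid it.
- **Mean-payoff games [8].** Every position has a value $v$, and a positional strategy guarantees Eve total weight at least $vm-O(1)$ after $m$ rounds.
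- **MDPs [17].** Finite MDPs with discounted or mean payoff have positional policies that are optimal from every state, computable in polynomial time by linear programming. If the MDP is strongly connected, the mean-payoff optimality equation has a solution with constant gain.
- **Borel games are determined [16].**

We treat values and thresholds together. In *value mode*, $\alpha\sqsupseteq\beta$ means $\alpha\ge\beta$. In *threshold mode*, we subtract $t$ from all weights, and $\alpha\sqsupseteq\beta$ means "$\beta\ge0$ implies $\alpha\ge0$". In both modes $\sqsupseteq$ is a preorder containing $\ge$. Call $A$ *resolvable* if some resolver has $\mathrm{Val}(\sigma(w))\sqsupseteq f(w)$ for all $w$. This means HD in value mode and $t$-HD in threshold mode.

A *comparison game* is played on a finite arena, in rounds of fixed length. Each round produces two weights $x,y$, with partial sums $X_m,Y_m$ after $m$ rounds. Eve wins if $\mathrm{Val}(x)\sqsupseteq\mathrm{Val}(y)$. The 1-token game is an example, where $x$ is Eve's weight and $y$ is Adam's.

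A positional strategy $\tau$ of Eve defines a graph $G_\tau$ whose edges are the possible rounds. A *slope* of an SCC of $G_\tau$ is a number $\lambda\ge0$ such that $x(\gamma)\ge\lambda y(\gamma)$ for each of its cycles $\gamma$. In value mode we require $\lambda=1$. By cycle decomposition, there is a constant $c$ such that all paths in that SCC satisfy
$$X_m\ge\lambda Y_m-c.\tag{1}$$

**Lemma 1.** In a comparison game, Eve has a single positional strategy that wins from all her winning positions. A positional strategy $\tau$ wins from $v$ if and only if every SCC of $G_\tau$ reachable from $v$ has a slope.

*Proof.* Every play eventually stays in one SCC. If that SCC has slope $\lambda$, then (1) gives $\mathrm{Val}(x)\ge\lambda\mathrm{Val}(y)$, and Eve wins.

Let $U$ be the set of plays satisfying

- $\limsup (X_m-Y_m)/m<0$, in value mode;
- $\limsup X_m/m<0\le\liminf Y_m/m$, in threshold mode.

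Eve loses every play in $U$. The set $U$ is prefix-independent. It is convex because each partial sum of an interleaving is the sum of a partial sum of each sequence. So one positional strategy avoids $U$ from all of Eve's winning positions. It remains to show that if a positional strategy avoids $U$ from $v$, then every SCC $C$ reachable from $v$ has a slope.

In value mode, repeating a cycle with $x(\gamma)<y(\gamma)$ would give a play in $U$.

In threshold mode, let $P_C\subseteq\mathbb R^2$ be the convex hull of the mean weights of the simple cycles of $C$. A convex combination with coefficients $\mu_i$ is the limit of the averages along some path in $C$: at stage $j$, spend $j\mu_i+O(1)$ steps on the $i$-th cycle. Hence $P_C$ has no point with $x<0\le y$. By Farkas' lemma, this is equivalent to the existence of a slope. ∎

In particular, the winner of a comparison game is the same for liminf and limsup.

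## 3. Cores

Let $B$ be a subautomaton of $A$ that contains $\iota$, has all its states reachable from $\iota$, and has a transition on every letter at each of its states. For $p\in B$ and $r\in Q$, write $p\succeq r$ if Eve wins the 1-token game in which her token starts at $p$ and moves in $B$, while Adam's starts at $r$ and moves in $A$.

We call $B$ a *core* if:

- **(C1)** $\iota\succeq\iota$;
- **(C2)** $p'\succeq r$ whenever $p\xrightarrow{a}p'$ is in $B$ and $p\xrightarrow{a}r$ is in $A$.

**Lemma 2.** If Eve wins the 2-token game, then $A$ has a core.

*Proof.* Write $[p;r_1,\dots,r_k]$ if Eve wins the $k$-token game on $A$ from these states. As observed in [3], $[p;p,p]$ and $[p;p,r]$ together imply $[p;p,p,r]$. Indeed, Eve plays an imaginary token against Adam's first two tokens, and plays her real token against the imaginary one and his third.

Let $W$ be the set of pairs $(p,r)$ with $[p;p,p,r]$. Then $(\iota,\iota)\in W$. Call a transition $p\xrightarrow{a}p'$ *safe* if $(p',r)\in W$ for every $a$-successor $r$ of $p$.

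From a pair in $W$, let Eve follow a winning 3-token strategy, imagining that Adam's first two tokens copy hers. This wins the 1-token game against the third token. Suppose the strategy prescribes $s\xrightarrow{a}s'$ at some point. Adam could answer by moving his first two tokens to any $a$-successors $r_1,r_2$ of $s$, so $[s';r_1,r_2]$ holds for all of them. In particular $[s';s',s']$ and $[s';s',r_2]$ hold, so $(s',r_2)\in W$. Thus Eve uses only safe transitions.

Let $B$ be the part of $A$ reachable from $\iota$ by safe transitions. Every state $p$ of $B$ has $(p,p)\in W$, and therefore has a safe transition on each letter. For $p\in B$, we have shown that $(p,r)\in W$ implies $p\succeq r$. This gives (C1) and (C2). ∎

Until the end of Section 5, fix a core $B$ and a positional strategy $\tau$ that wins from all pairs $p\succeq r$.

**Lemma 3.**

(a) The relation $\succeq$ is transitive, and is reflexive on $B$.

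(b) If $p\succeq r$, $p\xrightarrow{a}p'$ is in $B$ and $r\xrightarrow{a}r'$ is in $A$, then $p'\succeq r'$.

(c) If $p\succeq r$, then $f^B_p(w)\sqsupseteq f_r(w)$ for all $w$, where $f^B_p$ is computed in $B$.

*Proof.* (a) Compose the two strategies through an imaginary middle token. Reflexivity follows from (C1), and from (C2) with $r=p'$.

(b) Let $p''$ be the move of $\tau$ from $(p,r)$ on $a$. Then $p''\succeq r'$, and $p'\succeq p''$ by (C2).

(c) This is immediate in value mode. In threshold mode, fix a slope for each SCC reachable from $(p,r)$, and let $\Lambda$ be the largest. Then $\tau$ answers a run of value $y$ with a run of value at least $\min(0,\Lambda y)$. Take suprema. ∎

For $p,r\in B$, write $p\sim r$ if $p\succeq r\succeq p$. By Lemma 3, the quotient $R=B/{\sim}$ is a complete deterministic letter-labelled graph.

Let $K$ be an SCC of $R$. For $k\in K$, let $\Gamma(k)$ be the set of letters $a$ with $k\cdot a\in K$. A *$K$-word* from $k$ is a word whose path from $k$ stays in $K$. A *$K$-automaton* is a nonempty partial automaton whose states are labelled by elements of $K$, such that a state labelled $k$ has $a$-transitions exactly for $a\in\Gamma(k)$, and these lead to states labelled $k\cdot a$. Every label in $K$ occurs in every $K$-automaton.

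## 4. From random inputs to all inputs

**Lemma 4.** Suppose $K$ has an edge, and let $S$ be a strongly connected $K$-automaton. Suppose there is a constant $c$ with the following property: for every $r\in S$ there is $p\in S$ with the same label such that, in the 1-token game on $S$ from $(p,r)$ with Adam restricted to $K$-words, Eve can ensure $X_m\ge Y_m-c$ for all $m$.

Then $S$ contains a deterministic $K$-automaton $D$ such that, from each state of $D$ and on each finite $K$-word, no run of $S$ outweighs the run of $D$ by more than a fixed constant.

*Proof.* Generate a random $K$-word by drawing each letter uniformly from $\Gamma(k)$, where $k$ is the current label. Its distribution depends only on the initial label. Choosing transitions of $S$ on this word is a strongly connected MDP. So there are $g\in\mathbb R$ and $h:S\to\mathbb R$ such that, for each state $p$ with label $k$,
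$$g+h(p)=\frac1{|\Gamma(k)|}\sum_{a\in\Gamma(k)}\ \max_{p\xrightarrow{a:x}p'}\bigl(x+h(p')\bigr).$$
Let $D^0$ keep one maximising transition for each $p$ and $a$.

Define the *score* of a run of length $m$ from $p$ to $p'$ as its weight plus $h(p')-h(p)-gm$. Scores add under concatenation. By the equation, the expected score of $m$ steps is $0$ under $D^0$, and is at most $0$ under any resolver. Hence:

$(*)$ Every resolver, from every state, has expected weight at most $gm+O(1)$ after $m$ letters.

Call $p$ *improvable* if some run $\rho_p$ from $p$, on some finite word $u_p$, has a higher score than the run of $D^0$ from $p$ on $u_p$. We claim that some state is not improvable.

Suppose all states are improvable, and let $\ell=\max_p|u_p|$. Process the input in blocks of $\ell$ letters, looking at each block in advance. If a block starts in state $p$ and begins with $u_p$, follow $\rho_p$ and then follow $D^0$ to the end of the block. Otherwise follow $D^0$ throughout the block.

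Conditioned on the block beginning with $u_p$, its remainder has expected score $0$, whichever state it starts from. So the expected score of the block is the probability of $u_p$ times the improvement made by $\rho_p$. This is at least some $\eta>0$ independent of $p$. After $j$ blocks, the expected weight is at least $(g\ell+\eta)j-O(1)$.

Say that a procedure has *lookahead* $i$ if its $m$-th transition depends only on the first $m+i$ letters. The block procedure has lookahead $\ell$. Given a procedure from $r$ with lookahead $i\ge1$, take $p$ as in the hypothesis and let Eve play against its run. Her $m$-th transition depends only on the first $m$ letters and on the first $m-1$ transitions of that run. So she has lookahead $i-1$, and she loses at most $c$ in total weight.

Doing this $\ell$ times yields a resolver with expected weight at least $(g\ell+\eta)j-\ell c-O(1)$ after $j\ell$ letters. For large $j$ this contradicts $(*)$, which proves the claim.

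A $D^0$-successor of a non-improvable state is non-improvable, since an improvement could be prefixed with the transition of $D^0$. Let $D$ be the restriction of $D^0$ to the non-improvable states. From these states its runs have maximal score. So their weights are within $\max h-\min h$ of the maximum. ∎

## 5. From cores to resolvers

**Proposition 5.** For every SCC $K$ of $R$ there is a deterministic $K$-automaton $D^K$ such that, whenever $d\in D^K$ is labelled by the class of $p\in B$:

- **(α)** $D^K_d(w)\sqsupseteq f_p(w)$ for all infinite $K$-words $w$;
- **(β)** some finite-memory resolver in $B$ from $p$ has $\mathrm{Val}(\sigma(w))\sqsupseteq D^K_d(w)$ for all infinite $K$-words $w$.

In value mode, $D^K$ is a subautomaton of $B$.

*Proof.* The states of $B$ whose class lies in $K$, with the transitions of $B$ between them, form a $K$-automaton. Let $S$ be a bottom SCC of it. Then $S$ is a $K$-automaton, and runs of $B$ from $S$ on $K$-words stay in $S$. If $K$ has no edge, take $D^K=S$. Assume from now on that $K$ has an edge.

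We make two observations.

- By Lemma 3(c), to prove (α) it suffices to show $D^K_d(w)\sqsupseteq f^S_s(w)$ for some $s\in S$ with the label of $d$. Here $f^S_s$ is computed in $S$.
- If $D^K$ is a subautomaton of $B$, then (β) holds: play $\tau$ against the run of $D^K$.

Let $\Pi$ be the subgraph of $G_\tau$ on the pairs $(p,r)\in S^2$ with $p\sim r$, in which Adam uses only transitions of $S$. By Lemma 3(b), such rounds never leave this set of pairs. By Lemma 1, every strongly connected subgraph of $\Pi$ has a slope.

Fix a bottom SCC $C$ of $\Pi$, with slope $\lambda$. Adam's token can follow any path of $S$ without the play leaving $C$. In particular, every $r\in S$ occurs as a second component in $C$.

**Case 1: $\lambda=1$.** This always holds in value mode. By (1), Lemma 4 applies. The subautomaton it provides has $D_d(w)=f^S_d(w)$ on $K$-words, so it satisfies (α) and (β).

The remaining cases concern threshold mode. Consider the mean-payoff game on $S$ in which Adam picks the letters of a $K$-word and Eve picks the transitions. Let $v(p)$ be its value at $p$, and let $v^*=\max_p v(p)$.

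**Case 2: $v^*\ge0$.** Fix an optimal positional strategy of Eve. Let $D^K$ be the part of $S$ that it reaches from a state of value $v^*$. All infinite runs of $D^K$ have nonnegative value, so (α) holds.

**Case 3: $v^*<0$ and $S$ has a cycle of positive weight.** We show that $\lambda=1$, so that Case 1 applies.

Let $\mu>0$ be the largest mean of a cycle of $S$. Within $C$, let Adam repeat a cycle of mean $\mu$. Eve's run has value at most $\mu$, so (1) gives $\mu\ge\lambda\mu$. Thus $\lambda\le1$.

Next take $(p,r)\in C$ with $v(r)=v^*$. In the mean-payoff game from $p$, Eve can move an imaginary token optimally from $r$ and play $\tau$ against it. By (1), $v^*\ge v(p)\ge\lambda v^*$. Since $v^*<0$, we get $\lambda\ge1$.

**Case 4: $S$ has no cycle of positive weight.** Call a transition of $S$ *free* if it lies on a cycle of weight $0$, and *costly* otherwise. A free transition has a free return path of opposite weight. So each cycle of free transitions gives a second cycle of opposite weight, and both must have weight $0$. Every other cycle is negative.

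By cycle decomposition, there are constants $\delta,M>0$ such that a path with $j$ costly transitions satisfies
$$-Mj-O(1)\ \le\ \text{weight}\ \le\ -\delta j+O(1).\tag{2}$$

Let $\Pi^0$ be the subgraph of $\Pi$ in which Adam uses only free transitions. A cycle of $\Pi^0$ has $y=0$, hence $x\ge0$ by the existence of a slope. So Eve's transitions on it are free. Each costly move of Eve in $\Pi^0$ therefore changes the SCC, which gives:

**(i)** Along any path of $\Pi^0$, Eve makes at most $n^2$ costly moves.

Let $\unrhd$ be the greatest relation on $S$ that is contained in $\sim$ and has the following property. If $p\unrhd r$ and $r$ has a free $a$-transition, then $p$ has a free $a$-successor $p'$ with $p'\unrhd r'$ for all free $a$-successors $r'$ of $r$. The composition of $\unrhd$ with itself also has this property, so $\unrhd$ is transitive.

Every $r\in S$ has some $p\unrhd r$. To see this, take a bottom SCC of $\Pi^0$ reachable from $(r,r)$. Eve's moves in it are free, so its pairs form a relation with the required property. It contains a pair $(p,r)$, because Adam can return to $r$ by a free path. Iterating this fact, finiteness and transitivity show that we can also require $p\unrhd p$.

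Let $T=\{p:p\unrhd p\}$. For each $p\in T$ that has a free $a$-transition, fix one whose target $p\cdot a$ satisfies $p\cdot a\unrhd r'$ for all free $a$-successors $r'$ of $p$. Then $p\cdot a\in T$, so $T$ becomes a partial deterministic automaton. If $p\in T$, $p\unrhd r$ and $r\xrightarrow{a}r'$ is free, then $p\cdot a$ exists, and $p\cdot a\unrhd r'$ by transitivity. Hence:

**(ii)** A word with a free run from $r\in S$ can be read by $T$ from some state with the label of $r$.

The states of $D^K$ are the nonempty sets $Z\subseteq T$ whose elements share a label $k$. On $a\in\Gamma(k)$, the automaton moves to $Z\cdot a$ with weight $0$ if that set is nonempty. Otherwise it *resets*: it moves with weight $-1$ to the set of all states of $T$ labelled $k\cdot a$. Let $J_m$ be the number of resets in the first $m$ steps.

By (ii), every run of $S$ takes a costly transition after each reset and no later than the next. By (2), its weight after $m$ steps is at most $-\delta J_m+O(1)$. So $f^S_s(w)\le\delta D^K_d(w)$, which gives (α).

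For (β), first suppose $p\in S$. The resolver tracks $Z$, picks a state of $Z$, and plays $\tau$ against the run of $T$ from that state. When that run cannot read the current letter, the resolver makes an arbitrary move in $S$ and picks a state of the updated set $Z$.

Each such event shrinks $Z$ or causes a reset. By (i), the resolver makes at most $n(n^2+1)(J_m+1)$ costly moves in $m$ steps. By (2), its value is at least a positive constant times $D^K_d(w)$, which gives (β). If $p\notin S$, play $\tau$ against this resolver, started at a state of $S$ equivalent to $p$. ∎

**Theorem 6.** In either mode, the following are equivalent:

1. $A$ is resolvable.
2. Eve wins the 2-token game.
3. $A$ has a core.

When they hold, $A$ has a finite-memory resolver, and there is a deterministic automaton $D$ with $D(w)\sqsupseteq f(w)\sqsupseteq D(w)$ for all $w$. It has at most $n$ states in value mode and at most $2^n$ states in threshold mode.

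*Proof.* A resolver wins the 2-token game by ignoring Adam's tokens, so 1 implies 2. Lemma 2 shows that 2 implies 3.

Assume 3. Let $D$ be the disjoint union of the automata $D^K$, started at a state labelled by the class of $\iota$. On a letter that leaves the current SCC of $R$, let $D$ move with weight $0$ to any state with the new label. The size bounds follow from the construction.

The resolver $\sigma$ tracks $D$ and uses the resolver of (β) within each SCC of $R$. When the SCC changes, it takes any transition of $B$ and starts the next such resolver.

Every word is of the form $w=uw'$, where $w'$ is a $K$-word from the class reached on $u$, for some $K$. Let $p$ be the state of $\sigma$ after $u$. By (C1) and Lemma 3(b), $p\succeq r$ for every state $r$ that $A$ reaches on $u$. So $f_p(w')\sqsupseteq f(w)$ by Lemma 3(c). Together with (β) and (α), this gives
$$\mathrm{Val}(\sigma(w))\ \sqsupseteq\ D(w)\ \sqsupseteq\ f_p(w')\ \sqsupseteq\ f(w)\ \ge\ \mathrm{Val}(\sigma(w)).$$
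This proves 1 and the remaining claims. ∎

By Lemma 1, having a core does not depend on the choice between liminf and limsup. **Theorem B follows.**

## 6. The polynomial-time algorithm

This section is in value mode. Call a state HD if $A$ started at that state is HD, and let $\mathcal F=\{f_q: q\text{ is HD}\}$.

The *residual* $u^{-1}f_q$ is the function $w\mapsto f_q(uw)$. Every state $p$ reachable from $q$ on $u$ has $f_p\le u^{-1}f_q$. If $q$ is HD, an optimal resolver reaches on $u$ an HD state $r$ with $f_r=u^{-1}f_q$. So $\mathcal F$ is closed under residuals.

### Two lemmas

**Lemma 7 (testing a candidate).** Let $q\in Q$, and let $d$ be a state of a deterministic automaton $H$. One can decide in polynomial time:

(a) whether $f_q\le H_d$;

(b) whether $q$ is HD and $f_q=H_d$.

If (b) holds, one can compute in polynomial time an optimal resolver that is positional on $A\times H$.

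*Proof.* Take the part of $A\times H$ reachable from $(q,d)$. Give each edge its weight in $A$ minus its weight in $H$. Then $f_q\le H_d$ holds exactly when there is no positive cycle. Indeed, a positive cycle gives an ultimately periodic counterexample, and without one, path weights are bounded above. This proves (a).

For (b), we may assume that there is no positive cycle. Let $\pi(v)$ be the largest weight of a path from $(q,d)$ to $v$. Call an edge from $v$ to $v'$ *tight* if its weight is $\pi(v')-\pi(v)$. A cycle has weight $0$ exactly when all its edges are tight.

Let Adam pick letters and Eve pick transitions. If (b) holds, Eve wins the comparison game between her run and the run of $H$. By Lemma 1, she has a positional strategy under which all reachable cycles are nonnegative, and hence tight. So she can ensure that only finitely many edges are not tight.

Conversely, any strategy that ensures this has value $H_d(w)\ge f_q(w)$ on every word, so (b) holds. Thus (b) is decided by a coBüchi game. Such games are solved in polynomial time, with positional strategies. ∎

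**Lemma 8.** Consider a finite Markov chain with an initial state, whose edges carry weights $x$ and $y$. Suppose that no reachable cycle has $x(\gamma)>y(\gamma)$, and that the expectation of $\mathrm{Val}(x)$ is at least that of $\mathrm{Val}(y)$. Then $\mathrm{Val}(x)=\mathrm{Val}(y)$ on every infinite path in every reachable bottom SCC.

*Proof.* In a bottom SCC, the stationary edge frequencies form a strictly positive circulation. Its weight under $x-y$ is the almost-sure value of $\mathrm{Val}(x)-\mathrm{Val}(y)$ there. This weight is at most $0$ by the first hypothesis. By the second, it is $0$ in every reachable bottom SCC.

A strictly positive circulation can be written as a positive combination of cycles that includes any prescribed cycle. Hence every cycle of the SCC has $x(\gamma)=y(\gamma)$, and $X_m-Y_m$ is bounded on its paths. ∎

### The algorithm

We maintain a deterministic automaton $H$, initially empty, each of whose states computes a function in $\mathcal F$. Call these functions *known*. Let $V$ be the set of HD states $q$ for which $f_q$ is known. Lemma 7 computes $V$ from $H$. Repeat the following round until $V$ does not grow.

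**Step 1.** For each $p\in Q$, compute
$$\operatorname{rank}(p)=2\,\bigl|\{d\in H: f_p\not\le H_d\}\bigr|+\mathbf 1[p\in V].$$

**Step 2.** Consider the MDP on $A$ with independent uniformly random letters and payoff $\sum_i2^{-i}\operatorname{rank}(p_i)$, where $p_i$ is the state after $i$ letters. Compute an optimal positional policy $E$. Write $E(q,u)$ for the state it reaches from $q$ on $u$. For $e\notin V$, let $\Gamma_E(e)=\{a:E(e,a)\notin V\}$.

**Step 3.** Consider the following mean-payoff MDP on the pairs $(e,p)\in(Q\setminus V)\times Q$. A letter $a$ is drawn uniformly from $\Gamma_E(e)$. The controller picks a transition $p\xrightarrow{a:x}p'$, earns $x$, and moves to $(E(e,a),p')$. Pairs with $\Gamma_E(e)=\emptyset$ are absorbing, with reward $0$. Compute an optimal positional policy.

This policy defines the transitions of a deterministic automaton $N$ on the letters of $\Gamma_E(e)$. On any other letter $a$, let $(e,p)$ move with weight $0$ to a state of $H$ that computes $f_{E(e,a)}$.

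**Step 4.** Use Lemma 7(b) to test every state of $N$ against every state of $A$. Add to $H$ the states of $N$ that compute a function in $\mathcal F$, and update $V$.

Since $\mathcal F$ is closed under residuals, the successors of an added state are also added or are already in $H$. So the invariant is preserved. There are at most $n+1$ rounds, and each adds at most $n^2$ states. Every weight in $H$ is $0$ or a weight of $A$. The algorithm therefore runs in polynomial time.

### Correctness

We first show that $E$ detects exactly when a residual becomes known.

**Lemma 9.** Let $q$ be HD and let $u$ be a finite word. Then $E(q,u)\in V$ if and only if $u^{-1}f_q$ is known. In that case, $f_{E(q,u)}=u^{-1}f_q$.

*Proof.* Let $r$ be the state that an optimal resolver reaches from $q$ on $u$. Let $p$ be any state reachable from $q$ on $u$. Then $r$ is HD and $f_p\le f_r=u^{-1}f_q$.

Put $\mathrm{Up}(s)=\{d\in H:f_s\le H_d\}$, so that $\mathrm{Up}(r)\subseteq\mathrm{Up}(p)$. If the inclusion is strict, then $\operatorname{rank}(p)<\operatorname{rank}(r)$. If the two sets are equal and $p\in V$, choose $d$ with $H_d=f_p$. Then $d\in\mathrm{Up}(r)$, so $f_r=f_p$ and $r\in V$.

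Hence $\operatorname{rank}(p)\le\operatorname{rank}(r)$ in all cases. If the ranks are equal, then $p\in V$ exactly when $r\in V$, and in that case $f_p=f_r$.

So the resolver reaches a state of the largest possible rank after every word. The policy $E$ does at least as well in expectation, and every finite word has positive probability. Therefore $E$ also reaches the largest possible rank after every word. Apply the previous paragraph with $p=E(q,u)$. ∎

**Lemma 10.** If some HD state lies outside $V$, the round enlarges $V$.

*Proof.* Let $q\notin V$ be HD. Suppose $N$ reaches the pair $(e,p)$ from $(q,q)$ on a word $u$. Then $e=E(q,u)\notin V$. By Lemma 9, the function $u^{-1}f_q\in\mathcal F$ is not known. Also by Lemma 9, $N_{(e,p)}$ agrees with $u^{-1}f_q$ on every word whose run enters $H$.

It therefore suffices to find one such pair at which the two functions also agree on the words whose run never enters $H$. Step 4 then adds that pair, and a new function of $\mathcal F$ becomes known.

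If some reachable pair has $\Gamma_E(e)=\emptyset$, take that pair. Otherwise, let $D$ be a deterministic automaton for $f_q$, which exists by Theorem 6. The random letters of Step 3 make $N\times D$ a Markov chain, started at $(q,q)$ and the initial state of $D$. Let $x$ be the weight in $N$ and $y$ the weight in $D$.

Paths of this chain project to runs of $A$ from $q$, so no reachable cycle has $x(\gamma)>y(\gamma)$. An optimal finite-memory resolver from $q$ is a policy for the MDP of Step 3, and it earns $D(w)$ on every word. Since $N$ is optimal, the expectation of $\mathrm{Val}(x)$ is at least that of $\mathrm{Val}(y)$.

Take a state $((e,p),d)$ in a reachable bottom SCC, reached on a word $u$. By Lemma 8, $N_{(e,p)}$ agrees with $D_d=u^{-1}f_q$ on every word whose run never enters $H$. ∎

**Proof of Theorem A.** By Lemma 10, the final set $V$ is the set of all HD states. So $A$ is HD if and only if $\iota\in V$.

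Suppose it is. It remains to construct the automaton of Theorem 6 efficiently. Let $B$ be the part of $A$ reachable from $\iota$ by transitions $p\xrightarrow{a}p'$ with $p,p'\in V$ and $f_{p'}=a^{-1}f_p$. We can compute $B$ using $H$. Optimal resolvers from states of $B$ stay in $B$. So $B$ is a core, and $p\sim r$ holds exactly when $f_p=f_r$.

For each $K$, compute $S$ as in Proposition 5. If $K$ has no edge, put $D^K=S$. Otherwise, compute an optimal positional policy $S'$ for the MDP of Lemma 4.

Pick $s\in S$. As in the proof of Lemma 10, Lemma 8 applies to the product of $S'$ with a deterministic automaton for $f_s$. Since the transitions of $B$ preserve residuals, it yields a state $p$ from which $S'$ computes $f_p$ on all $K$-words. We can find such a state by checking the cycles of $S'\times H$. The part of $S'$ reachable from $p$ satisfies (α) and (β), so it serves as $D^K$.

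The construction of Theorem 6 now gives $D$ with at most $n$ states. Lemma 7, applied to $D$, gives the resolver. ∎

## 7. Good-for-gameness: proof of Theorem C

### The equivalence

Suppose $A$ is $t$-HD for all $t$, and let $G$ be a determined game with value $v$. For any $t<v$, Eve can combine a strategy ensuring $t$ in $G$ with a resolver for threshold $t$. Adam's strategies in $G$ bound the value of every run from above. So $G\times A$ has value $v$. This direction is from [4].

Conversely, suppose $A$ is GFG. Fix $t$ and subtract it from all weights. For $\varepsilon>0$, the *$\varepsilon$-condition* is: $\mathrm{Val}(y)\ge0$ implies $\mathrm{Val}(x)\ge-\varepsilon$.

Suppose Eve can ensure the $\varepsilon$-condition for every $\varepsilon>0$ from some position of a comparison game. Lemma 1, applied to the weights $(x+\varepsilon,y)$, gives a positional strategy for each $\varepsilon$. One of these works for arbitrarily small $\varepsilon$, and hence for $\varepsilon=0$. There are finitely many subautomata $B$ and pairs of states. So we can fix one $\varepsilon>0$ such that, in all the 1-token games of Section 3, Eve wins whenever she can ensure the $\varepsilon$-condition.

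Consider the *Joker game*. It is the 1-token game on $A$ from $(\iota,\iota)$, except that Adam may *jump*: he may take his transition from the state in which Eve began the round. Eve wins if Adam jumps infinitely often or the $\varepsilon$-condition holds. This game is Borel, so it is determined.

Suppose Adam has a winning strategy. In every play consistent with it, he jumps finitely often, $\mathrm{Val}(y)\ge0$ and $\mathrm{Val}(x)<-\varepsilon$. Eve's run before the last jump, followed by Adam's run, is a run of $A$. If there is no jump, Adam's run is already one. So the word $w$ of the play has $f(w)\ge0$.

Let $G$ be the tree of plays consistent with this strategy, with one edge for each letter Adam chooses, labelled by that letter. Give all positions to Adam. Then $G$ has value at least $0$. In $G\times A$, Adam sees Eve's transitions and can follow the corresponding branch of the tree. This holds her below $-\varepsilon$, contradicting that $A$ is GFG.

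So Eve has a winning strategy in the Joker game. Let $B$ consist of the transitions she uses in plays consistent with it. The plays without jumps show (C1). For (C2), take a play in which she uses $p\xrightarrow{a}p'$. Adam may jump to $r$ in that round and never jump again. Her strategy then ensures the $\varepsilon$-condition from $(p',r)$ within $B$. Thus $B$ is a core, and $A$ is $t$-HD by Theorem 6.

### Upper bounds

By Theorem 6 and Lemma 1, $A$ is $t$-HD exactly when there is a *certificate* $(B,\tau)$ of the following kind. Here $B$ is a subautomaton and $\tau$ is a positional strategy. After subtracting $t$, every SCC of $G_\tau$ reachable from a pair in (C1) or (C2) must have a slope.

Having a slope is a linear program: we need $\lambda\ge0$ and potentials $\pi$ such that $x-\lambda y\ge\pi(v')-\pi(v)$ on every edge from $v$ to $v'$. So $t$-HD is in NP.

Now fix $(B,\tau)$ and let $t$ vary. Compute the polygons $P_C$ of Lemma 1 with the original weights. The certificate fails exactly when one of the relevant polygons contains a point with $x<t\le y$.

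For each $C$, these values of $t$ form an interval, because they are the projection of a convex set. If the interval is nonempty, its endpoints are the least $x$ and the greatest $y$ on $P_C\cap\{x\le y\}$. Each is attained at the mean of a simple cycle, or where the diagonal meets a segment between two such means. So all endpoints, over all $(B,\tau)$, are rationals whose bit length is bounded by one polynomial.

The set of $t$ for which $A$ is not $t$-HD is a finite Boolean combination of these intervals. If it is nonempty, it contains a rational of polynomial bit length: an endpoint, the midpoint of two consecutive endpoints, or a point beyond all endpoints. So $A$ is GFG exactly when every rational of that length has a certificate. This is a $\Pi_2^p$ condition.

### Lower bound

Take a mean-payoff game, and ask whether Eve can ensure value at least $0$. We may assume that the players alternate, starting at a vertex $v_0$ of Adam. We may also assume that each vertex of Eve has at least two outgoing edges, possibly parallel, and that some edge has negative weight.

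The alphabet is the set of edges. Let $\mu(w)$ be the mean payoff of the edge weights of a word $w$. The automaton has the following states and transitions.

- The initial state moves on any letter to $s$ or to $v_0$, with weight $0$.
- The state $s$ loops on each edge, with the weight of that edge.
- The state $z$ loops on each letter, with weight $0$.
- Each vertex $v$ of Adam is a state. On an edge from $v$ to $v'$, it moves with the weight of that edge to any edge leaving $v'$.
- Each edge $e$ of Eve is a state, representing a proposed move. On the letter $e$, it moves with the weight of $e$ to the target of $e$.
- All remaining state–letter pairs lead to $z$, with weight $0$.

Every run has value $\mu(w)$ or $0$. Both values occur, since some run from $v_0$ reaches $z$ within two letters. So $f=\max(0,\mu)$.

For $t>0$, moving to $s$ shows that $A$ is $t$-HD. If Eve wins the game, then moving to $v_0$ and proposing her winning moves ensures value at least $0$ on every word. This handles all $t\le0$.

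Conversely, a resolver for threshold $0$ must ensure value at least $0$ on every word. It cannot move to $s$, so its proposals form a winning strategy in the game. Thus $A$ is GFG if and only if it is $0$-HD, if and only if Eve wins. ∎

**Remark.** GFG mean-payoff automata are strictly more expressive than HD ones. Give the letters $a,b$ the weights $1,-1$. An initial choice between $s$ and $z$ is a GFG automaton for $\max(0,\mu)$. A reachable bottom SCC of an equivalent deterministic automaton would contain an $a$-cycle of mean $1$ and a $b$-cycle of mean $0$. Alternating long, equal stays on these cycles gives a value near $1/2$, on a word where $\max(0,\mu)$ is near $0$. So there is no such deterministic automaton, and by Theorem A there is no HD one.

## 8. Discounted sum: proof of Theorem D

Let the value of a run be $\sum_i\beta^ix_i$, for a rational $\beta\in(0,1)$.

On infinite words, compute an optimal positional policy $E$ for the discounted MDP on $A$ with independent uniformly random letters. View $E$ as a deterministic subautomaton, so that $E(w)\le f(w)$ for all $w$. If $A$ is HD, the two functions have the same expectation. Both are continuous and the distribution has full support, so they are equal.

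Hence $A$ is HD if and only if $f\le E$. This holds exactly when no initial path of $A\times E$ has a positive discounted weight difference. That is a one-player discounted problem, solvable by linear programming.

On finite words, stop with probability $1/2$ before each letter. Up to a constant factor, the expected value is that of the MDP with discount $\beta/2$. Every finite word has positive probability, so the same argument applies. In the final test, the player is also allowed to stop. ∎

## 9. Open questions

Our results concern nondeterministic automata, and we leave the alternating case open. We also leave open whether the two problems of Theorem C are polynomial-time equivalent to solving mean-payoff games.
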